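\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\gev{{\rm \,GeV}}
\def\tev{{\rm \,TeV}}
\def\cN{{\cal N}}

\title{SNEUTRINO INFLATION ON A PLATEAU}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sneutrino inflation with a quadratic potential is excluded by cosmic microwave
background data, and its Starobinsky-like successors give a spectral index
2.5 to $4\sigma$ too low at reheating temperatures allowed by the gravitino. I
show that the sneutrino potential has a plateau, without tuning, when the
Majorana mass is the expectation value of a singlet in a renormalizable,
$R$-symmetric superpotential. The low-energy theory is the three-generation
seesaw with one new parameter, and it can be embedded in supergravity with all
other scalars stabilized. It predicts $0.967\lesssim n_s\lesssim0.974$ for every
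allowed tensor-to-scalar ratio $r$, in agreement with Planck, ACT and SPT, with
or without DESI. It also fixes the singlet-neutrino mass,
$M=4.3\times10^{14}\gev\,(1-n_s+r/4)^2/r$, so that a smaller $r$ requires a
heavier seesaw and generically a larger rate for $\mu\to e\gamma$.
\end{abstract}

\section{INTRODUCTION}

Can the scalar partner of a seesaw neutrino still be the inflaton? The proposal
is due to Murayama, Suzuki, Yanagida and Yokoyama~\cite{MSYY}, and its
consequences for the cosmic microwave background (CMB) and for charged-lepton
flavour violation (LFV) were worked out in~\cite{ERY,CEPRT}. As reviewed by
Ellis~\cite{Ellis}, it needed only the three-generation seesaw. The Majorana mass
supplied a quadratic potential, the CMB fixed that mass at $2\times10^{13}\gev$,
and a small Yukawa coupling gave a reheating temperature low enough for the
gravitino and high enough for non-thermal leptogenesis. However, the quadratic
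potential predicts $r\simeq0.16$, and the limit is now $r<0.034$~\cite{data}.

Several repairs have been tried. The potential can be bent by an adjustable
amount with higher-order superpotential terms~\cite{NTY13,NTY16} or with extra
fields~\cite{EGP}. The perturbations can be assigned to a second sneutrino acting
as a curvaton~\cite{curv}. Sneutrino hybrid inflation~\cite{ABKS} accommodates the
newest data if K\"ahler coefficients are chosen to give the required
tilt~\cite{IRA}. The most predictive versions are the no-scale~\cite{ENO} and
$\alpha$-attractor~\cite{KLRW} ones, for which $n_s\simeq1-2/N_*$. Their
difficulty is that a low reheating temperature implies $N_*\simeq49$ e-folds and
$n_s\simeq0.96$, below the present measurements.

Here I show that it is enough to give the Majorana mass a dynamical origin. The
singlets that generate it leave behind a single correction to the seesaw, a
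positive quartic term in the K\"ahler potential. An $R$ symmetry ensures that
there are no higher terms at tree level, and the quartic term turns the quadratic
potential into a plateau. I know of no earlier single-field sneutrino model that
predicts the measured tilt with three singlet neutrinos and a low reheating
temperature.

Some of the ingredients are familiar. Flattening by heavy fields was emphasized
in~\cite{DHSW}, and the singlet sector has the $R$-symmetric form used in hybrid
inflation~\cite{DSS}. The field-space metric found below was postulated in running
kinetic inflation~\cite{running}, where a stabilizer field carries the $F$ term
and the potential is a power law. A plateau from an asymptotically linear
superpotential appears in shaft inflation~\cite{shaft}, and the tilts of
inverse-power plateaux are well known~\cite{poly}. What is new is that a
renormalizable Majorana mass term produces such a plateau, together with the
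predictions that follow.

I begin by collecting the formulae and data that will be needed. Next I derive the
plateau and show that it is generic and radiatively stable. I then solve the
slow-roll dynamics in closed form, compare with the data, and embed the model in
supergravity. Lastly, I turn to reheating, leptogenesis and LFV.

\section{SUMMARY OF INFLATIONARY OBSERVABLES}

I use units in which $M_P=2.435\times10^{18}\gev=1$. For a canonical inflaton
$\phi$ with slow-roll parameters $\epsilon=\frac12(V'/V)^2$ and $\eta=V''/V$, the
leading-order expressions are
\begin{equation}
n_s=1-6\epsilon+2\eta,\qquad r=16\epsilon,\qquad
A_s=\frac{V}{24\pi^2\epsilon},\qquad
N_*=\int_{\phi_e}^{\phi_*}\frac{d\phi}{\sqrt{2\epsilon}} .
\label{sr}
\end{equation}
A star denotes horizon exit of the scale $k_*=0.05\,{\rm Mpc}^{-1}$, where
$A_s\simeq2.1\times10^{-9}$, and a subscript $e$ denotes the end of inflation. The
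combination of Planck, ACT, SPT and BICEP/Keck gives~\cite{data}
\begin{eqnarray}
n_s&=&0.9682\pm0.0032,\quad r<0.034\qquad\mbox{(CMB)},\label{cmb}\\
n_s&=&0.9728\pm0.0029,\quad r<0.035\qquad\mbox{(CMB + DESI)},\label{desi}
\end{eqnarray}
with the limits on $r$ at 95\% confidence. The value $n_s=0.96$ lies about
$2.5\sigma$ below (\ref{cmb}) and $4\sigma$ below (\ref{desi}).

The number of e-folds depends on the thermal history~\cite{LL}. I assume the usual
matter-like expansion while the inflaton oscillates, followed by entropy
conservation below the reheating temperature $T_{RH}$. Then
\begin{equation}
k_*=H_*\,e^{-N_*}\left(\frac{\pi^2g_0T_{RH}}{30\rho_e}\right)^{1/3}T_0,
\end{equation}
where $T_0=2.7255$~K, $g_0=43/11$ and $\rho_e\simeq\frac32V_e$. Substituting
$3H_*^2=V_*=\frac32\pi^2A_sr$, we obtain
\begin{equation}
N_*=49.8+\frac16\ln r-\frac13\ln\frac{3V_e}{2V_*}
+\frac13\ln\frac{T_{RH}}{10^7\gev}.
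\label{efolds}
\end{equation}

\section{THE MAJORANA MASS IN THE SEESAW MODEL}

Give $R$ charge 1 to the quark, lepton and singlet-neutrino superfields, and $R$
charge 0 to the Higgs doublets. The ordinary seesaw superpotential respects this
symmetry. Let the mass of the lightest singlet neutrino, $N\equiv N_1$, come from
a singlet $\Phi$ of charge 0, whose expectation value is set by a singlet $X$ of
charge 2:
\begin{equation}
W=m_\Phi X(\Phi-\Phi_0)+\frac12\lambda\Phi N^2
+\frac12\sum_{j=2,3}M_jN_j^2+y_{i\alpha}N_iL_\alpha H_u+W_{MSSM}.
\label{W}
\end{equation}
The kinetic terms are canonical, and $m_\Phi$, $\Phi_0$ and $\lambda$ can be made
positive by rephasing. As in~\cite{Ellis}, the couplings $y_{1\alpha}$ will be very
small. This is technically natural, since they alone break the parity $N\to-N$,
which also forbids mixing between $N$ and $N_{2,3}$. I omit the coupling
$XH_uH_d$, which can be forbidden by a Peccei--Quinn symmetry.

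In the vacuum $\Phi=\Phi_0$ and $X=N=0$. It is useful to define
\begin{equation}
M\equiv\lambda\Phi_0,\qquad \Lambda\equiv\frac{m_\Phi}{\lambda},\qquad
x\equiv\frac{|N|^2}{\Lambda^2},
\end{equation}
where $M$ is the Majorana mass. Like~\cite{Ellis}, I first use the globally
supersymmetric potential, leaving supergravity to Section~5.

\subsection{The Plateau}

With the remaining scalars at the origin, the potential is
\begin{equation}
V=m_\Phi^2|\Phi-\Phi_0|^2+\lambda^2|\Phi|^2|N|^2
+\Big|m_\Phi X+\frac12\lambda N^2\Big|^2 .
\end{equation}
Since $\lambda^2|N|^2=m_\Phi^2x$, completing the square in $\Phi$ gives the identity
\begin{equation}
V=\frac{M^2|N|^2}{1+x}
+m_\Phi^2(1+x)\left|\Phi-\frac{\Phi_0}{1+x}\right|^2
+m_\Phi^2\left|X+\frac{N^2}{2\Lambda}\right|^2 .
\label{squares}
\end{equation}
For every $N$, the global minimum in the other two fields is therefore
\begin{equation}
\Phi=\frac{\Phi_0}{1+x},\qquad X=-\frac{N^2}{2\Lambda}.
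\label{valley}
\end{equation}
Both directions transverse to this valley have squared mass $m_\Phi^2(1+x)$. I
assume that $m_\Phi$ is much larger than $M$ and the Hubble rate $H$, so that the
fields follow the valley. Its kinetic terms are
$|\partial N|^2+|\partial X|^2=(1+x)|\partial N|^2$, together with
$|\partial\Phi|^2$. The relative size of the latter is at most
\begin{equation}
\frac{M^2}{m_\Phi^2}\,\frac{4x}{(1+x)^5}<\frac{M^2}{3m_\Phi^2},
\end{equation}
and it can be dropped. We are left with
\begin{equation}
{\cal L}=(1+x)\,|\partial N|^2-V,\qquad V=M^2\Lambda^2\,\frac{x}{1+x}.
\label{L}
\end{equation}
The quadratic model is the limit $x\ll1$. At large $x$ the sneutrino pushes $\Phi$,
and hence its own mass, towards zero. The energy cost of doing so is finite,
$m_\Phi^2\Phi_0^2=M^2\Lambda^2$, and this is the height of the plateau. The quartic
potential $\lambda^2|N|^4/4$ that would have spoilt it is cancelled by $X$.

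\subsection{The General Singlet Sector}

The result does not depend on the simple form of (\ref{W}). Consider any number of
canonically normalized pairs $X_a,\Phi_a$ with $R$ charges 2 and 0. To all orders
in the fields, the most general $R$-symmetric superpotential for these singlets
and $N$ is
\begin{equation}
W=\sum_aX_af_a(\Phi)+\frac12{\cal M}(\Phi)N^2 .
\end{equation}
Suppose that there is a supersymmetric vacuum, $f_a(\Phi_0)=0$, in which all the
$X_a$ and $\Phi_a$ are heavy, so that $F_{ab}=\partial_bf_a(\Phi_0)$ is invertible.
At tree level and two-derivative order, heavy chiral superfields are integrated out
by making $W$ stationary with respect to them~\cite{BGS}. The equations
$\partial W/\partial X_a=0$ do not contain $N$, and give $\Phi=\Phi_0$ for the
superfields. The equations $\partial W/\partial\Phi_b=0$ are linear in $X$ and
$N^2$, and give
\begin{equation}
X_a=-\frac12c_aN^2,\qquad c=(F^T)^{-1}\,\nabla{\cal M}(\Phi_0).
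\end{equation}
Substituting into $K=|N|^2+\sum_a(|X_a|^2+|\Phi_a|^2)$ and $W$, and dropping a
constant, we find
\begin{equation}
K=|N|^2+\frac{|N|^4}{4\Lambda^2},\qquad W=\frac12MN^2,
\label{eff}
\end{equation}
with $M={\cal M}(\Phi_0)$ and $\Lambda^{-2}=\sum_a|c_a|^2$. The series in $|N|^2$
terminates, and its last coefficient is positive whenever the Majorana mass depends
linearly on a singlet. The metric is $K_{N\bar N}=1+x$, so that
$V=|W_N|^2/K_{N\bar N}$ reproduces (\ref{L}). In this language the plateau arises
because $N^2$ becomes the canonical field at large $N$, and the mass term is linear
in $N^2$.

The description (\ref{eff}) remains valid at large $x$, because the scalars $\Phi_a$
never move far. Linearizing in $d=F(\Phi-\Phi_0)$ and minimizing over $X$ gives
$V=|d|^2+|N|^2|M+c\cdot d|^2$. This has its minimum at
\begin{equation}
d=-\frac{Mc^*|N|^2}{1+x},\qquad |d|=M\Lambda\,\frac{x}{1+x}<M\Lambda .
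\end{equation}
Hence $|\Phi-\Phi_0|<M\Lambda/m_\Phi$, where $m_\Phi$ is now the smallest singular
value of $F$. A cubic coupling $\kappa X\Phi^2$ then gives relative corrections of
order $\kappa M\Lambda/m_\Phi^2$, uniformly in $x$. For $\kappa\sim\lambda$ this is
just $M/m_\Phi$.

\subsection{Radiative Corrections}

The one-loop K\"ahler potential of a Wess--Zumino model is~\cite{loop}
\begin{equation}
\delta K=-\frac{1}{32\pi^2}\,{\rm Tr}\;W''^\dagger W''
\left(\ln\frac{W''^\dagger W''}{Q^2}-1\right),
\end{equation}
where $W''$ is the matrix of second derivatives and $Q$ is the renormalization
scale. For the fields $X,\Phi,N$ of (\ref{W}), at leading order in $M/m_\Phi$, the
matrix $W''^\dagger W''$ has one zero eigenvalue and two equal to
$m_\Phi^2+\lambda^2|N|^2$. Differentiating twice, we get
\begin{equation}
\delta K_{N\bar N}=-\frac{\lambda^2}{16\pi^2}
\left[\ln\frac{m_\Phi^2(1+x)}{Q^2}+\frac{x}{1+x}\right].
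\end{equation}
The corrected potential is $M^2|N|^2/(1+x+\delta K_{N\bar N})$. No term
proportional to $x$ is generated, because $X$ has no cubic coupling. The plateau
therefore survives, and its slope changes only by a fraction of order
$\lambda^2\ln x/16\pi^2$.

\section{DOES THE PLATEAU FIT THE DATA?}

The slow-roll dynamics of (\ref{L}) can be solved for any $\Lambda$. At constant
phase of $N$, the canonical field obeys $d\phi^2=\Lambda^2(1+x)\,dx^2/2x$, so that
\begin{equation}
\phi=\frac{\Lambda}{\sqrt2}\left[\sqrt{x(1+x)}+{\rm arcsinh}\sqrt x\right].
\end{equation}
Thus $V\simeq\frac12M^2\phi^2$ near the origin, and
$V\simeq M^2\Lambda^2(1-\Lambda/\sqrt2\phi)$ far from it. The first two derivatives
are
\begin{equation}
V'=\sqrt2M^2\Lambda\,\frac{x^{1/2}}{(1+x)^{5/2}},\qquad
V''=M^2\,\frac{1-4x}{(1+x)^4},
\end{equation}
which give
\begin{equation}
\epsilon=\frac{1}{\Lambda^2x(1+x)^3},\qquad \eta=(1-4x)\,\epsilon,\qquad
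1-n_s=\frac r4\,(1+2x).
\label{epseta}
\end{equation}
The e-fold integrand in (\ref{sr}) is $\frac12\Lambda^2(1+x)^2dx$, and inflation
ends when $\Lambda^2x_e(1+x_e)^3=1$. It follows that
\begin{equation}
\Lambda^2(1+x_*)^3=6\cN,\qquad \cN\equiv N_*+\frac{1}{6x_e}.
\label{xstar}
\end{equation}
Comparison with (\ref{epseta}) shows that $x_*\epsilon=1/6\cN$. We arrive at the
predictions
\begin{equation}
n_s=1-\frac{4}{3\cN}-\frac r4,\qquad r=\frac{8}{3\cN x_*}.
\label{main}
\end{equation}
From (\ref{epseta}) we also have $dr/dN_*=-r^2(1+4x_*)/8$, so the running is
\begin{equation}
\frac{dn_s}{d\ln k}=-\frac{4}{3\cN^2}-\frac{r}{3\cN}-\frac{r^2}{32}
\simeq-6\times10^{-4}.
\end{equation}

The amplitude in (\ref{sr}) becomes $24\pi^2A_s=M^2\Lambda^4x_*^2(1+x_*)^2$, which
can be written as $M=\sqrt{24\pi^2A_s}\,\epsilon\,(1+x_*)^2$. The last relation in
(\ref{epseta}) gives $1+x_*=2(1-n_s+r/4)/r$. Both $\Lambda$ and the thermal history
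then drop out:
\begin{equation}
M=\pi\sqrt{\frac{3A_s}{2}}\;\frac{(1-n_s+r/4)^2}{r}\,M_P
=4.3\times10^{14}\gev\;\frac{(1-n_s+r/4)^2}{r}.
\label{mass}
\end{equation}
As a check, the quadratic values $n_s=0.96$ and $r=0.16$ return the familiar
$M\simeq2\times10^{13}\gev$.

\begin{table}[t]
\centering
\begin{tabular}{ccccccc}
\hline
$\Lambda/M_P$ & $x_e$ & $x_*$ & $N_*$ & $n_s$ & $r$ & $M$ (GeV)\\
\hline
4   & 0.053 & 1.71 & 49.9 & 0.9675 & 0.029  & $2.3\times10^{13}$\\
2   & 0.160 & 3.23 & 49.5 & 0.9696 & 0.016  & $3.1\times10^{13}$\\
1   & 0.380 & 5.68 & 49.2 & 0.9708 & 0.0095 & $4.5\times10^{13}$\\
0.3 & 1.14  & 13.8 & 48.9 & 0.9718 & 0.0039 & $9.3\times10^{13}$\\
0.1 & 2.45  & 29.8 & 48.7 & 0.9722 & 0.0018 & $1.9\times10^{14}$\\
\hline
\end{tabular}
\caption{Values of (\ref{efolds}), (\ref{xstar}), (\ref{main}) and (\ref{mass}) for
$T_{RH}=10^7\gev$. Higher orders in slow roll and the definition of the end of
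inflation affect $n_s$ at about the $10^{-3}$ level.}
\label{tab}
\end{table}

Representative values are shown in Table~\ref{tab}. The limit $r<0.034$ requires
only the inequality $\Lambda\lesssim4.7M_P$. Throughout that range $n_s$ is within
$1.4\sigma$ of (\ref{cmb}) and within about $2\sigma$ of (\ref{desi}), and for
$\Lambda=M_P$ it is within $1\sigma$ of both. At this last point, the choice
$\lambda=10^{-2}$ gives $m_\Phi\simeq2\times10^{16}\gev$ and
$\Phi_0\simeq5\times10^{15}\gev$. The new singlets are then near the unification
scale, with $M/m_\Phi\simeq2\times10^{-3}$ and $H<M$, as was assumed.

\section{THE SUPERGRAVITY EMBEDDING}

For $\Lambda=M_P$ the inflaton starts from $\phi_*\simeq5.5M_P$. This is less than
the $14M_P$ of the quadratic model, but an assumption about Planck-scale physics is
still needed. The Heisenberg-symmetric construction of~\cite{MSYY} respects the $R$
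symmetry and reproduces the global potential during inflation, but it has a moduli
problem~\cite{NTY13}. I use instead shift symmetries~\cite{KYY}, with supersymmetry
broken by a nilpotent field $S$ as proposed by Dall'Agata and Zwirner~\cite{DZ}:
\begin{equation}
K=-\frac12\sum_{Z=N,X,\Phi}(Z-\bar Z)^2+|S|^2+\sum_z|z|^2,\qquad
W=(1+\sqrt3S)\,w .
\label{sugra}
\end{equation}
Here $S^2=0$, $w$ is (\ref{W}) plus a constant $m_{3/2}>0$, and $z$ runs over
$N_{2,3}$ and the MSSM fields. The shift symmetries restrict $K$ and the $R$
symmetry restricts $w-m_{3/2}$. Neither is exact in the full theory, but the
non-renormalization theorem preserves the form of $w$.

At $S=0$ we have $|D_SW|^2=3|w|^2$, so the $F$-term potential is~\cite{DZ}
\begin{equation}
V=e^KK^{i\bar\jmath}D_iw\,\overline{D_jw}\;\ge0,
\label{Vsugra}
\end{equation}
with $S$ omitted from the sum. For real $N,X,\Phi$ and $z=0$, both $K$ and its first
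derivatives vanish, and (\ref{Vsugra}) is exactly (\ref{squares}). Terms of higher
even order in the imaginary parts could be added to $K$ without changing this, since
they affect neither $K$, its gradient nor the metric on the real slice. It remains
to show that this slice is stable.

\subsection{The Imaginary Part of the Sneutrino}

For $|w|\ll m_\Phi$, the heavy fields are integrated out in the same way as in global
supersymmetry~\cite{BGS}. Writing $N=p+iq$ and setting $z=0$, this gives
\begin{equation}
K=-\frac12(N-\bar N)^2-\frac{(N^2-\bar N^2)^2}{8\Lambda^2}
=2q^2\left(1+\frac{p^2}{\Lambda^2}\right),\qquad w=m_{3/2}+\frac12MN^2 .
\end{equation}
The metric is again $K_{N\bar N}=1+x$, and
\begin{equation}
V=e^K\,\frac{M^2|N|^2}{1+x}\,|B|^2,\qquad
B=1+K_N\left(\frac N2+\frac{m_{3/2}}{MN}\right).
\end{equation}
From $K_N=2pq^2/\Lambda^2-2iq(1+p^2/\Lambda^2)$ we find
${\rm Re}(NK_N)=2q^2(1+2p^2/\Lambda^2)$ and ${\rm Re}(\bar NK_N)=-2q^2$. Therefore
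\begin{equation}
{\rm Re}\,B=1+q^2\left(1+\frac{2p^2}{\Lambda^2}-\frac{2m_{3/2}}{M|N|^2}\right).
\end{equation}
This is at least 1 for $|N|^2\ge2m_{3/2}/M$, a condition that holds throughout
inflation by many orders of magnitude. Consequently
\begin{equation}
V\;\ge\;e^K\,\frac{M^2|N|^2}{1+x},
\label{bound}
\end{equation}
with equality at $q=0$. Since $K>0$ for $q\ne0$, the real axis is the global minimum
on each such circle of constant $|N|$. The factor $|N|^2/(1+x)$ increases with $q^2$,
so (\ref{bound}) also gives $V(p,q)\ge V(p,0)[1+2q^2(1+p^2/\Lambda^2)]$. The kinetic
term is $(1+x)(\partial q)^2$, and hence $m_q^2\ge2V=6H^2$ at leading order in slow
roll.

\subsection{The Other Scalars}

At $q=0$ we have $K_N=0$, and the terms in (\ref{Vsugra}) quadratic in the $z$ are
\begin{equation}
V\sum_z|z|^2+\sum_z|w_z+\bar zw|^2
+\frac{2Mp}{1+x}\,{\rm Re}\,(y_{1\alpha}L_\alpha H_u).
\label{matter}
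\end{equation}
The $D$ terms are quartic, and do not contribute. Only the last term can be negative.
With $y_1^2=\sum_\alpha|y_{1\alpha}|^2$, its modulus is at most
$(y_1/M|p|)\,V\,(|L|^2+|H_u|^2)$. Every $z$ therefore has
\begin{equation}
m_z^2\ge3H^2\left(1-\frac{y_1}{M|p|}\right).
\end{equation}
For the entries of Table~\ref{tab}, the coupling found in the next Section gives
$y_1/M|p|\lesssim10^{-3}$ during inflation. Thus all the MSSM flat directions,
including $LH_u$, are lifted, and the single-field calculation applies.

After inflation the fields settle at $N=0$, where $V=0$ and the gravitino mass
$m_{3/2}$ is a free parameter. Along the whole real trajectory $w>0$, as the
nilpotent constraint requires. In the vacuum, the terms $|w_z+\bar zw|^2$ give
flavour-universal soft parameters $m_0=m_{3/2}$ and $A_0=3m_{3/2}$. Such
universality was an input to the LFV calculations of~\cite{ERY,CEPRT}.

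\section{REHEATING AND THE GRAVITINO}

The inflaton decays with width $\Gamma=y_1^2M/4\pi$, and $T_{RH}\simeq0.45\sqrt{\Gamma M_P}$
for the MSSM particle content. This corresponds to
\begin{equation}
y_1\simeq8\times10^{-9}\left(\frac{T_{RH}}{10^7\gev}\right)
\left(\frac{4.5\times10^{13}\gev}{M}\right)^{1/2}.
\end{equation}
The upper limit on $T_{RH}$ from thermal gravitino production depends on the sparticle
spectrum. The values quoted in~\cite{Ellis} range from a few times $10^7\gev$ for an
unstable gravitino to about $10^{10}\gev$ for a stable one.

It matters here that the inflaton is a single Majorana superfield. Each singlet
contributes to the light-neutrino mass matrix a rank-one term of norm
$\tilde m_i=v_u^2\sum_\alpha|y_{i\alpha}|^2/M_i$, where $v_u\simeq174\gev$. With three
singlets, removing any two leaves a matrix of rank one. Hence $\tilde m_i+\tilde m_j$ is
at least the second-largest light-neutrino mass, which is at least $0.0086$~eV. In the
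models of~\cite{NTY16,KLRW} the inflaton and its stabilizer form a Dirac pair of singlet
neutrinos, whose scalars have width $(\tilde m_i+\tilde m_j)M^2/8\pi v_u^2$. Without a
fourth singlet, such a pair reheats the Universe to $10^{13}\gev$ or more. In the present
model only one singlet decouples, and the other two generate the observed masses.

\subsection{Consequences for Leptogenesis}

Since $T_{RH}\ll M$, leptogenesis is non-thermal and proceeds as in the quadratic
model~\cite{HMY,ERY}. For $M\ll M_{2,3}$, the baryon-to-entropy ratio and the bound on
the decay asymmetry~\cite{HMY,DI} are
\begin{equation}
|Y_B|=\frac{8}{23}\,\frac{3T_{RH}}{4M}\,|\epsilon_1|,\qquad
|\epsilon_1|\le\frac{3Mm_{\nu_3}}{8\pi v_u^2}.
\end{equation}
The mass cancels, so the larger values in Table~\ref{tab} cause no difficulty. With
$m_{\nu_3}=0.05$~eV, the observed $Y_B=8.7\times10^{-11}$ can be obtained for
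$T_{RH}\gtrsim2\times10^6\gev$. As $T_{RH}$ varies from this value to $10^{10}\gev$,
the values of $N_*$ in the Table shift by between $-0.5$ and $+2.3$. Over this whole
window, and for all $r<0.034$, (\ref{main}) gives
\begin{equation}
0.967\lesssim n_s\lesssim0.974 .
\label{range}
\end{equation}

\subsection{Consequences for LFV}

Because $M<M_{2,3}$, the relation (\ref{mass}) sets a minimum scale for the entire
seesaw. If $y_{\max}$ is the largest singular value of the Yukawa matrix, the seesaw
formula implies $m_{\nu_3}\le v_u^2y_{\max}^2/M$, or
$M\le6\times10^{14}\gev\times y_{\max}^2$. Combining this with (\ref{mass}) and
(\ref{range}), we obtain
\begin{equation}
r\gtrsim\frac{5\times10^{-4}}{y_{\max}^2}.
\label{rmin}
\end{equation}

The same scale controls LFV. With $N$ decoupled, the leading-logarithmic slepton mixing
is~\cite{HMTY,CI}
\begin{equation}
(\delta m^2_{\tilde L})_{\alpha\beta}=-\frac{3m_0^2+A_0^2}{8\pi^2}
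\sum_{j=2,3}y^*_{j\alpha}y_{j\beta}\ln\frac{M_{GUT}}{M_j},\qquad
y_{j\alpha}=\frac{\sqrt{M_j}}{v_u}\,(\Omega\sqrt{m_\nu}\,U^\dagger)_{j\alpha},
\end{equation}
where $U$ is the neutrino mixing matrix and $\Omega$ is complex orthogonal. This is the
decoupling pattern analysed in~\cite{CEPRT}, but its overall scale is now tied to the
tensor amplitude. At fixed $\Omega$, $M_j/M$ and sparticle spectrum, and up to the
logarithms,
\begin{equation}
{\rm BR}(\ell_\alpha\to\ell_\beta\gamma)\;\propto\;M^2\;\propto\;
\frac{(1-n_s+r/4)^4}{r^2}.
\label{scaling}
\end{equation}
Between the first and last rows of Table~\ref{tab}, $M^2$ grows by a factor of about 65.

For an order-of-magnitude illustration, take normal ordering, real $\Omega$,
$M_2=M_3=3M$, $A_0=3m_0$ and $\ln(M_{GUT}/M_j)\simeq5$. The $e\mu$ entry is then
proportional to $\hat m=|m_{\nu_2}U_{e2}U^*_{\mu2}+m_{\nu_3}U_{e3}U^*_{\mu3}|$. For the
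measured oscillation parameters~\cite{nufit}, this lies between about 2 and 8~meV,
depending on the Dirac phase. The standard estimate
${\rm BR}\sim\alpha^3|\delta m^2_{\tilde L}|^2\tan^2\beta/G_F^2m_0^8$~\cite{CI} gives
\begin{equation}
{\rm BR}(\mu\to e\gamma)\sim10^{-14}
\left(\frac{M}{4.5\times10^{13}\gev}\right)^2
\left(\frac{\hat m}{2\,{\rm meV}}\right)^2
\left(\frac{\tan\beta}{30}\right)^2\left(\frac{10\tev}{m_0}\right)^4 .
\end{equation}
For the reference values of $\tan\beta$ and $m_0$, the MEG~II limit of
$1.5\times10^{-13}$~\cite{MEG} would then require $r\gtrsim2\times10^{-3}$. Unlike
(\ref{rmin}), this number depends on the sparticle spectrum, and it can be evaded by the
cancellations that occur for special $\Omega$~\cite{CEPRT}.

\section{CONCLUSIONS}

The sneutrino remains a good candidate for the inflaton, provided that its Majorana mass
is the expectation value of a field. With an $R$-symmetric, renormalizable
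superpotential, this gives a plateau whose tilt (\ref{range}) agrees with present data,
while the three-generation seesaw, the low reheating temperature and non-thermal
leptogenesis are all retained.

Some questions are left open. The Planck-scale structure (\ref{sugra}) is an assumption,
and I have treated supergravity only at tree level. I have not studied preheating or
non-thermal gravitino production, which may depend on the physics underlying the
nilpotent field.

The model can be tested in several ways. It would be excluded by a confirmed
$n_s\simeq0.96$ or $0.98$, and (\ref{rmin}) puts most of its parameter space within reach
of experiments aiming at $\sigma(r)\simeq10^{-3}$. A detection of $r$ would determine the
mass of the lightest singlet neutrino through (\ref{mass}), whereas stronger limits on
$r$ would raise the expected rate of $\mu\to e\gamma$ through (\ref{scaling}).

\end{document}
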